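\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}{Convention}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\scrH}{\mathscr H}
\newcommand{\cA}{\mathcal A}
\newcommand{\NN}{\mathcal N}
\newcommand{\LS}{\mathbf K}
\newcommand{\RLS}{\mathbf L}
\newcommand{\SK}{\mathbf S}
\newcommand{\ud}{\overline D}
\DeclareMathOperator{\TD}{TD}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\dem}{dem}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\id}{id}

\begin{document}
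\title{An elementary proof of conformal dimension rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das, Simmons, and Urba\'nski proved a general rigidity theorem for conformal dynamical systems on Hilbert space: if almost every limit point is radial, then the limit set lies in a real-analytic manifold of its own dimension, unless its Hausdorff dimension exceeds its topological dimension. In finite dimensions the same holds with \v Stan$'$ko's demension in place of topological dimension.

We give a short proof of the whole theorem, under slightly weaker hypotheses. The main step is a direct construction of a rectifiable piece in any $k$-dimensional compact set of finite Hausdorff $k$-measure, using a local perturbation and the coarea inequality. The proof needs no pseudorectifiability, no Alberti representations, and no form of the Besicovitch--Federer projection theorem.
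\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The limit set of a conformal dynamical system tends to be either round or very rough. Bowen \cite{Bowen} expressed this in terms of Hausdorff dimension in 1979: the limit curve of a convex-cocompact quasi-Fuchsian group has dimension greater than $1$ unless it is a circle. Bishop and Jones \cite{BishopJones} treated all finitely generated Kleinian groups on the Riemann sphere. In higher dimensions one compares the Hausdorff dimension $\HD$ with the topological dimension $\TD$, as Mayer and Urba\'nski \cite{MayerUrbanski} did for iterated function systems and Kapovich \cite{Kapovich} did for geometrically finite groups.

Das, Simmons, and Urba\'nski \cite[Theorem 4.4]{DSU} found a single statement about measures which contains the last two results, applies to rational functions,\footnote{Their result on rational functions assumes \eqref{eq:main} below. For connected Julia sets, a recent preprint of Gao and Xu \cite{GaoXu} removes that assumption.} and holds in infinite-dimensional Hilbert space. It is restated below as Theorem \ref{thm:rigidity}, and our purpose is to simplify its proof.

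The strategy in \cite{MayerUrbanski,DSU} is to find a point with a tangent plane and to magnify the set there by means of the dynamics. The difficulty is to find the tangent plane. In $\R^d$ it comes from a theorem of Federer \cite{Federer47} and the Besicovitch--Federer projection theorem. For Hilbert space, \cite[\S\S7--9]{DSU} builds a theory of pseudorectifiable sets on the projection theorem, passes to the projective model of conformal geometry, and treats an exceptional case by a separate topological argument. Those three sections can now be replaced by the following later result (cf.\ \cite[Remark 6.2]{DSU}).

\begin{theorem}[{\cite[Theorem 1.1]{DavidLeDonne}, \cite[Theorem 1.3]{BateWeigt}}; reproved in \S\ref{sec:piece}]
\label{thm:DLBW}
A compact metric space with topological dimension $k$ and finite Hausdorff $k$-measure has a $k$-rectifiable subset of positive measure.
\end{theorem}

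This gives the shortest previous route that we know, but it only moves the difficulty. David and Le Donne derived Theorem \ref{thm:DLBW}, under a lower density assumption, from Bate's metric version of the projection theorem \cite{Bate}. That in turn rests on the work of Bate and Li \cite{BateLi} on Alberti representations. Bate and Weigt removed the assumption using a quantitative form of a theorem of De Philippis and Rindler \cite{DPR}. Moreover, Theorem \ref{thm:DLBW} says nothing about demension, for which the classical projection theorem was still needed.

We prove Theorem \ref{thm:DLBW} and its analogue for demension by one elementary argument. Take a Lipschitz map $f$ into $\R^k$ with an open set of values that survive all small perturbations of $f$. Almost every fiber over this set is finite, so it contains a point $x$ that no local perturbation removes. At small scales this forces
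\[
\dist\big(x,f^{-1}(z)\big)\leq \text{length of } f^{-1}\big([f(x),z]\big).
\]
By the coarea inequality, the right-hand side is $O(\|z-f(x)\|)$ on average. It follows that $f$ has a Lipschitz right inverse on a set of positive measure.

The complete proof of Theorem \ref{thm:rigidity} occupies \S\S\ref{sec:proof}--\ref{sec:piece}. Its tools are textbook results: the existence of stable values, the coarea inequality, density theorems, and the theorems of Kirszbraun and Rademacher. The earlier sections state the results and reduce the dynamical ones to Theorem \ref{thm:rigidity}.

{\bf Sources of the ideas.} The statements in \S\ref{sec:results}, the reduction in \S\ref{sec:general}, and the outline of \S\ref{sec:proof} come from \cite{DSU}, which builds on \cite{MayerUrbanski}. Stable values were used to find Euclidean structure by David and Semmes \cite{DavidSemmes}, Bonk and Kleiner \cite{BonkKleiner}, and David and Le Donne \cite{DavidLeDonne}. Semmes \cite{Semmes} used the coarea inequality to control the lengths of fibers of topologically nontrivial maps. Obtaining a Lipschitz bound for zero-dimensional slices from a maximal function is the mechanism of the rectifiability criterion for currents of Ambrosio and Kirchheim \cite{AK}, which goes back to Jerrard--Soner and White. What we believe to be new is the use of anchored points (Definition \ref{def:anchored}) to obtain such a bound directly from topological dimension or demension.

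\section{Statement of results}
\label{sec:results}

\begin{convention}
We fix a real separable Hilbert space $\HH$ of dimension $d\leq\infty$, and $k$ always denotes an integer with $1\leq k\leq d$. Measures are Borel. We write $\scrH^s$ for Hausdorff measure, $\lambda$ for Lebesgue outer measure on $\R^k$, and $C_k$ for constants depending only on $k$. Balls $B(x,r)$ and neighborhoods $\NN(A,\epsilon)$ are open, and $\overline B(x,r)$ is the closed ball.
\end{convention}

\begin{convention}
The M\"obius group of $\widehat\HH=\HH\cup\{\infty\}$ is generated by the similarities and the inversion $\iota(x)=x/\|x\|^2$. Its elements that fix $\infty$ are the similarities. A \emph{generalized $k$-sphere} is a M\"obius image of a $k$-plane with $\infty$ adjoined. The scaling factor of a conformal map $g$ at $x$ is $|g'(x)|$. As in \cite{DSU}, when $d\geq3$ we identify conformal maps with M\"obius maps, by Liouville's theorem.
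\end{convention}

The next three results are \cite[Theorems 2.1--2.3]{DSU}; their terms are recalled in \S\ref{sec:general}. Each concerns a set $\LS$ and a subset $\RLS$. In each we assume that $\LS$ is compact, put $k=\TD(\LS)$ and $\delta=\HD(\RLS)$, and assume that
\begin{equation}
\label{eq:main}
\scrH^\delta(\LS\setminus\RLS)=0.
\end{equation}

\begin{theorem}
\label{thm:group}
Suppose that $\LS$ is the limit set and $\RLS$ the radial limit set of a group $G$ of M\"obius transformations of $\widehat\HH$. Unless $\delta>k$, the set $\LS$ is a generalized $k$-sphere.
\end{theorem}

\begin{theorem}
\label{thm:ifs}
Suppose that $\RLS$ is the limit set of a finite or infinite conformal iterated function system $(u_a)_{a\in I}$ on $\HH$, and that $\LS=\overline\RLS$. Assume the open set condition, in its strong form if $d=\infty$. Unless $\delta>k$, there is a real-analytic $k$-manifold $M$ such that $\LS$ is the closure of a relatively compact open subset of $M$. One can take $M$ to be a generalized sphere if the $u_a$ are M\"obius (in particular if $d\geq3$), and a plane if they are similarities.
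\end{theorem}

\begin{theorem}
\label{thm:rational}
Suppose that $\LS$ is the Julia set and $\RLS$ the radial Julia set of a rational function $T$. Unless $\delta>k$, the set $\LS$ is a generalized circle, an arc of one, or $\widehat\C$.
\end{theorem}

\section{Demension rigidity}
\label{sec:dem}

\v Stan$'$ko's demension \cite{Stanko} takes into account how a set is embedded. Antoine's necklace, for example, has topological dimension $0$ and demension $1$. We use the form of the definition adopted in \cite{DSU}; see \cite[Proposition 1.2]{Edwards}.

\begin{definition}
\label{def:dem}
Let $\SK\subset\R^d$ be compact and let $P\subset\R^d$ be a closed polyhedron. An \emph{$\epsilon$-push} is an isotopy $(F_t)_{0\leq t\leq1}$ of $\R^d$ which starts at the identity, moves no point by more than $\epsilon$, and fixes every point outside $\NN(P\cap\SK,\epsilon)$. Call $P$ \emph{trapped} if there is $\epsilon>0$ such that $F_1(P)$ meets $\SK$ for every $\epsilon$-push. The \emph{demension} $\dem(\SK)$ is the largest codimension of a trapped polyhedron.
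\end{definition}

\begin{theorem}[{\cite[\S3]{DSU}}]
\label{thm:dem}
When $d<\infty$, Theorems \ref{thm:group}--\ref{thm:rational} also hold with $k=\dem(\LS)$.
\end{theorem}

Both notions of dimension are handled by the following proposition, which is proved in \S\ref{sec:piece}. Part (i) contains Theorem \ref{thm:DLBW}. Part (ii) is needed only for the dynamical applications.

\begin{proposition}
\label{prop:piece}
Let $\SK$ be a compact metric space with $\scrH^k(\SK)<\infty$. Suppose that $\TD(\SK)=k$, or that $\SK\subset\R^d$ and $\dem(\SK)=k$.
\begin{itemize}
\item[(i)] There are a compact set $E\subset\R^k$ with $\lambda(E)>0$ and Lipschitz maps $f:\SK\to\R^k$ and $\phi:E\to\SK$ such that $f\circ\phi=\id_E$. In particular, $\scrH^k(\SK)>0$.
\item[(ii)] If $\SK$ lies in a smooth $k$-dimensional submanifold $M\subset\HH$, then $\SK$ has an interior point relative to $M$.
\end{itemize}
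\end{proposition}

\section{A general rigidity theorem}
\label{sec:general}

Let $\cA$ be one of three classes of maps: conformal homeomorphisms between open subsets of $\HH$, M\"obius transformations, or similarities.

\begin{definition}
\label{def:radial}
Fix a finite measure $\mu$ on $\HH$, a bounded open set $U\subset\HH$, and a constant $\kappa>0$. A point $p$ of the support of $\mu$ is \emph{radial} if there are $C\geq1$, positive numbers $r_n\to0$, and maps $g_n:U\to\HH$ of class $\cA$ such that for all $n$,
\begin{itemize}
\item[(R1)] $C^{-1}r_n\|x-y\|\leq\|g_n(x)-g_n(y)\|\leq Cr_n\|x-y\|$ for all $x,y\in U$;
\item[(R2)] $g_n(U)\subset B(p,Cr_n)$;
\item[(R3)] $\mu(g_n(A))\geq\kappa\int_A|g_n'|^k\,d\mu$ for all Borel sets $A\subset U$.
\end{itemize}
\end{definition}

The constant $C$ may depend on $p$. A point that is $(\cA,U,k,\mu)$-radial in the sense of \cite[Definition 4.1]{DSU} satisfies these conditions with $\kappa=1$ and $r_n=\sup_U|g_n'|$.

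\begin{theorem}[Main theorem]
\label{thm:rigidity}
Let $\mu$ be a finite measure on $\HH$ with compact support $\SK$, and let $U$ be a bounded open set with $\mu(U)>0$. Suppose that $k=\TD(\SK)$, or that $d<\infty$ and $k=\dem(\SK)$. If $\scrH^k$-almost every point of $\SK$ is radial, then some map $h:U\to\HH$ of class $\cA$ sends $\SK\cap U$ into a $k$-plane.
\end{theorem}

\begin{remark*}
In \cite[Theorem 4.4]{DSU} it is also assumed that the radial points are dense in $\SK$, and that $\TD(\SK\cap U)=k$ when $d=\infty$. We need neither assumption.
\end{remark*}

The rest of this section derives the dynamical results from Theorem \ref{thm:rigidity}, and is not used in its proof. Consider the setting of one of Theorems \ref{thm:group}--\ref{thm:rational}, with either meaning of $k$. Since $k\geq1$, the set $\LS$ is infinite. There is nothing to prove if $\LS=\widehat\HH$, so after a conjugation we assume that $\infty\notin\LS$. By a \emph{branch} we mean, respectively, an element of $G$, a finite composition of the $u_a$, or a univalent inverse branch of an iterate of $T$.

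\begin{lemma}
\label{lem:radial}
There is a bounded open set $U$ meeting $\LS$ such that every $p\in\RLS$ satisfies \textup{(R1)} and \textup{(R2)} for some branches $g_n$ and some $r_n\to0$. For a group, there is a point $\gamma_-\in\LS$ such that every bounded open $U$ meeting $\LS$ with $\gamma_-\notin\overline U$ will do. For an iterated function system, one can take $U\supset\LS$.
\end{lemma}

\begin{proof}[Proof for groups]
Extend $G$ to the half-space $(0,\infty)\times\HH$ and put $o=(1,0)$. The limit set $\LS$ consists of the limits of $G(o)$ in $\widehat\HH$. A point $p$ belongs to $\RLS$ if there are $g_n\in G$ with $\|g_n(o)-p\|=O(r_n)$, where $r_n\to0$ is the height of $g_n(o)$.

Since $\LS$ is infinite, $G$ contains a loxodromic element $\gamma$, the set $\LS$ is perfect, and every closed invariant subset of $\widehat\HH$ with at least two points contains $\LS$ \cite[Chapters 6--7]{DSUbook}. In particular $G$ does not fix both the attracting point $\gamma_+$ and the repelling point $\gamma_-$ of $\gamma$. Inverting $\gamma$ if necessary, we find $\beta\in G$ with $\beta(\gamma_+)\neq\gamma_+$.

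Let $p$ and $g_n$ be as above, and put $a_n=g_n^{-1}(\infty)$. On the closed half-space,
\[
\|g_n(x)-g_n(y)\|=r_n\frac{\|o-a_n\|^2}{\|x-a_n\|\,\|y-a_n\|}\|x-y\|,
\]
where the fraction is $1$ if $a_n=\infty$. Along a subsequence, the points $a_n$ stay a definite distance from a small ball $W$ about one of $\gamma_+$ and $\beta(\gamma_+)$. The formula then gives (R1) on $W$, and with $y=o$ it gives (R2) on $W$. If $\gamma_-\notin\overline U$ and $N$ is large, then $\gamma^N$ or $\beta\gamma^N$ is a bi-Lipschitz map of $U$ into $W$. Precompose each $g_n$ with this map.
\end{proof}

\begin{proof}[Proof for iterated function systems]
We need only the following part of the definition \cite{MU,MSU}. The $u_a$ are uniformly contracting conformal injections of a bounded domain $V$ into itself. They map into itself a closed set $X$ with $\dist(X,\HH\setminus V)>0$, and $\sup_V|g'|/\inf_V|g'|$ is bounded over all branches $g$. Each $p\in\RLS$ lies in $g_n(X)$ for some composition $g_n$ of $n$ generators, for every $n$.

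Take $U=\NN(X,\epsilon)$ with $\overline U\subset V$, and $r_n=\sup_V|g_n'|$. For M\"obius maps, (R1) follows from the identity $\|g(x)-g(y)\|^2=|g'(x)|\,|g'(y)|\,\|x-y\|^2$. Otherwise it follows from the mean value theorem ($d=1$) or Koebe's distortion theorem ($d=2$). Since $p\in g_n(U)$, (R2) holds as well.
\end{proof}

\begin{proof}[Proof for rational functions]
We use standard facts from \cite{Milnor}. There are infinitely many repelling cycles, so some repelling periodic point $a$ lies on no critical orbit. Let $\tau$ be a contracting branch fixing $a$, and let $U$ be a small disk about $a$.

By definition, $p\in\RLS$ means that along a subsequence there are branches $g_n$, defined on spherical disks of a fixed radius about $T^n(p)$, which send $T^n(p)$ to $p$ and whose images shrink to $p$. We may assume that $T^n(p)\to q\in\LS$. Koebe's theorem gives (R1) and (R2) on a small disk $W$ about $q$. The iterated preimages of $a$ are dense in $\LS$, so by the choice of $a$ there is a branch $\beta$ near $a$ with $\beta(a)\in W$. For large $N$, $\beta\tau^N$ is a bi-Lipschitz map of $U$ into $W$. Precompose each $g_n$ with it.
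\end{proof}

Condition (R3) comes from the known existence of conformal measures, which we take from the same sources as \cite{DSU}.

\begin{theorem}
\label{thm:measure}
In each of the three settings, suppose that $0<\delta<\infty$ and $\scrH^\delta(\RLS)>0$. Then there are a finite measure $\mu$ with support $\LS$ and a constant $\kappa>0$ such that $\mu(g(A))\geq\kappa\int_A|g'|^\delta\,d\mu$ for every branch $g$ and every Borel set $A\subset\LS$ in its domain.
\end{theorem}

For groups, see \cite[\S1.2 and Theorem 15.4.6]{DSUbook}; here $\delta$ is the modified Poincar\'e exponent. For iterated function systems, see \cite[Lemma 3.13 and Theorems 3.15, 4.16]{MU} and \cite[Theorems 7.1, 10.2 and Proposition 9.2]{MSU}; here $\scrH^\delta(\RLS)>0$ forces the system to be regular. For rational functions, see \cite[Theorem 1.1]{Rempe} and \cite[Theorem 12.3.11]{PU}.

\begin{proof}[Proof of Theorems \ref{thm:group}--\ref{thm:rational} and \ref{thm:dem}, assuming Theorem \ref{thm:rigidity} and Proposition \ref{prop:piece}]
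Suppose that $\delta\leq k$. We have $\scrH^k(\LS)>0$ by Proposition \ref{prop:piece}(i), so \eqref{eq:main} gives $\delta=k$ and $\scrH^k(\RLS)>0$. By Lemma \ref{lem:radial} and Theorem \ref{thm:measure}, every point of $\RLS$ is radial. Hence Theorem \ref{thm:rigidity} applies with $\SK=\LS$.

\emph{Groups.} Exhaust $\LS\setminus\{\gamma_-\}$ by increasing bounded open sets $U_j$ with $\gamma_-\notin\overline{U_j}$. The smallest generalized spheres containing the sets $\LS\cap U_j$ increase and have dimension at most $k$, so they are eventually equal to one sphere $\Sigma$. Since $\LS$ is perfect, $\Sigma$ is the smallest generalized sphere containing $\LS$. Thus $\Sigma$ is $G$-invariant and $k$-dimensional. The interior $\Omega$ of $\LS$ in $\Sigma$ is invariant, and nonempty by Proposition \ref{prop:piece}(ii). The orbit of $\gamma_+$ is dense in $\LS$, so $\gamma_+\in\Omega$. Applying the maps $\gamma^{-n}$ gives $\Omega\supset\Sigma\setminus\{\gamma_-\}$, and therefore $\LS=\Sigma$.

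\emph{Iterated function systems.} Take $U\supset\LS$, and let $\cA$ be the smallest of the three classes that contains the generators. Then $\LS$ lies in the preimage $M$ of a $k$-plane under $h$, which is a manifold of the required kind. The interior $\Omega$ of $\LS$ in $M$ is nonempty by Proposition \ref{prop:piece}(ii). By invariance of domain, $u_a(\Omega)\subset\Omega$ for all $a$. Hence $\Omega$ is dense in $\LS$.

\emph{Rational functions.} If $k=2$, then $\LS$ has an interior point, and a Julia set with an interior point is $\widehat\C$. If $k=1$, then a nonempty relatively open subset of $\LS$ lies in an analytic curve. A Julia set with this property is a generalized circle, an arc of one, or a Cantor subset of one \cite[Corollary 1 and Theorem 2]{EvS}, \cite[Theorem 2]{BE}. Proposition \ref{prop:piece}(ii) excludes the last case.
\end{proof}

\section{Proof of Theorem \ref{thm:rigidity}}
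\label{sec:proof}

There are three steps:
\begin{itemize}
\item[Step 1:] Show that $\scrH^k(\SK)<\infty$, so that Proposition \ref{prop:piece}(i) applies.
\item[Step 2:] Magnify $\SK$ at a typical point of the resulting rectifiable piece.
\item[Step 3:] Obtain $h$ as a limit of the magnifications.
\end{itemize}
For a finite measure $\nu$ on $\HH$, write $\ud_\nu(x)=\limsup_{r\to0}r^{-k}\nu(B(x,r))$. This is a Borel function of $x$. The standard density theorem \cite[2.10.19]{Federer} says that for every Borel set $A$ and every $c>0$,
\begin{align}
\label{eq:densitylower}
\ud_\nu\geq c\text{ on }A\quad&\Longrightarrow\quad c\,\scrH^k(A)\leq C_k\,\nu(A),\\
\label{eq:densityupper}
\ud_\nu\leq c\text{ on }A\quad&\Longrightarrow\quad \nu(A)\leq C_k\,c\,\scrH^k(A).
\end{align}
For each radial point $p$, fix $C$, $r_n$, and $g_n$ as in Definition \ref{def:radial}. Steps 1 and 2 both rest on the following observation.

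\begin{lemma}
\label{lem:zoom}
Let $A\subset\SK$ be a Borel set. Then $\scrH^k$-almost every $p\in A$ is radial and satisfies $\mu(U\setminus g_n^{-1}(A))\to0$.
\end{lemma}

\begin{proof}
Let $\nu$ be the restriction of $\mu$ to $\HH\setminus A$. By \eqref{eq:densitylower}, $\ud_\nu(p)=0$ for $\scrH^k$-almost every $p\in A$. If such a point is radial, then (R1)--(R3) give
\[
\kappa\,C^{-k}r_n^k\,\mu\big(U\setminus g_n^{-1}(A)\big)\leq\mu\big(g_n(U)\setminus A\big)\leq\nu\big(B(p,Cr_n)\big)=o(r_n^k).\qedhere
\]
\end{proof}

{\bf Step 1: Finiteness of $\scrH^k(\SK)$.}
At a radial point $p$ we have $\mu(B(p,Cr_n))\geq\kappa C^{-k}r_n^k\mu(U)$, so $\ud_\mu(p)>0$. The set $\SK\cap\{\ud_\mu=0\}$ is therefore $\scrH^k$-null, and by \eqref{eq:densityupper} it is $\mu$-null. Hence for some $c>0$ the set $U_c=U\cap\{\ud_\mu>c\}$ has positive $\mu$-measure.

Let $g$ be a conformal map satisfying (R3), let $x\in U$, and put $\alpha=|g'(x)|$. As $r\to0$, the set $g(B(x,r))$ lies in $B(g(x),(\alpha+o(1))r)$ and has measure at least $\kappa(\alpha-o(1))^k\mu(B(x,r))$. Thus $\ud_\mu(g(x))\geq\kappa\ud_\mu(x)$.

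Put $A=\SK\cap\{\ud_\mu\leq\kappa c\}$. We have just shown that $U\setminus g^{-1}(A)\supset U_c$ for every such $g$. So no point satisfies the conclusion of Lemma \ref{lem:zoom}, which means that $\scrH^k(A)=0$. Finally, $\scrH^k(\SK\setminus A)<\infty$ by \eqref{eq:densitylower}.

\medskip
{\bf Step 2: Magnification.}
Let $E$, $f$, and $\phi$ be given by Proposition \ref{prop:piece}(i), and now put $A=\phi(E)$. By the theorems of Kirszbraun and Rademacher, which hold for maps into Hilbert space \cite[Chapters 1 and 6]{BL}, $\phi$ extends to a Lipschitz map $\R^k\to\HH$, and the extension is differentiable almost everywhere. The map $f$ sends $\scrH^k$-null sets to $\lambda$-null sets. So we can choose a point $y\in E$ of differentiability such that $p=\phi(y)$ satisfies the conclusion of Lemma \ref{lem:zoom} for $A$.

Let $\Pi$ be a $k$-dimensional linear subspace containing the image of $\phi'(y)$. For $z\in E$ we have $\|z-y\|\leq\Lip(f)\|\phi(z)-p\|$, so differentiability gives
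\begin{equation}
\label{eq:tangent}
\dist(w-p,\Pi)=o(\|w-p\|)\quad\text{as $w\to p$ in $A$}.
\end{equation}
By (R1), the functions $\Delta_n(x)=r_n^{-1}\dist(g_n(x)-p,\Pi)$ are $C$-Lipschitz on $U$. By (R2) and \eqref{eq:tangent}, the supremum of $\Delta_n$ over $g_n^{-1}(A)$ tends to $0$. If $x\in\SK\cap U$, then every small ball about $x$ has positive $\mu$-measure, and so meets $g_n^{-1}(A)$ for all large $n$. Therefore $\Delta_n(x)\to0$.

Translate so that $0\in\SK\cap U$, and put $h_n=r_n^{-1}(g_n-g_n(0))$. These maps are of class $\cA$, fix $0$, are $C$-bi-Lipschitz on $U$, and satisfy
\begin{equation}
\label{eq:flat}
\dist(h_n(x),\Pi)\leq\Delta_n(x)+\Delta_n(0)\to0\quad\text{for all }x\in\SK\cap U.
\end{equation}

\medskip
{\bf Step 3: Passing to the limit.}
If $\SK\cap U$ spans at most $k$ dimensions, take $h=\id$. So assume that it contains linearly independent vectors $v_0,\ldots,v_k$; in particular $d\geq2$. If $d=2$ and $\cA$ is the conformal class, then by the Arzel\`a--Ascoli theorem a subsequence of $(h_n)$ converges locally uniformly. The limit $h$ is bi-Lipschitz and conformal, and $h(\SK\cap U)\subset\Pi$ by \eqref{eq:flat}.

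In all other cases the maps $h_n$ are M\"obius. Then $\iota\circ h_n\circ\iota$ fixes $\infty$ and is a similarity, so
\[
h_n(x)=\alpha_nO_n\,\iota\big(\iota(x)-b_n\big)
\]
for some linear isometry $O_n$ and some $b_n\in\HH$, where $\alpha_n=|h_n'(0)|\geq C^{-1}$. Since $h_n$ has no pole in $U$, the points $b_n$ lie in $\widehat\HH\setminus\iota(U)$, which is a closed bounded subset of $\HH$.

For fixed $x\in\SK\cap U\setminus\{0\}$, the vectors $O_n(\iota(x)-b_n)=\alpha_n^{-1}\|\iota(x)-b_n\|^2h_n(x)$ are bounded, and by \eqref{eq:flat} their distance from $\Pi$ tends to $0$. Since $\dim\Pi=k$ and $O_n$ preserves $(k+1)$-dimensional volume,
\begin{equation}
\label{eq:wedge}
\big\|(\iota(x_0)-b_n)\wedge\cdots\wedge(\iota(x_k)-b_n)\big\|\to0\quad\text{for all }x_0,\ldots,x_k\in\SK\cap U\setminus\{0\}.
\end{equation}
Let $Q$ be the affine $k$-plane through the linearly independent vectors $\iota(v_0),\ldots,\iota(v_k)$. For $x_j=v_j$, the volume in \eqref{eq:wedge} is a fixed positive multiple of $\dist(b_n,Q)$. As $Q$ is finite-dimensional, a subsequence of $(b_n)$ converges to a point $b\in Q\setminus\iota(U)$. This rules out the class of similarities, for which $b_n=0\notin Q$.

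By \eqref{eq:wedge}, the vectors $\iota(x)-b$ with $x\in\SK\cap U\setminus\{0\}$ span at most $k$ dimensions. The M\"obius map $h(x)=\iota(\iota(x)-b)$ sends $\SK\cap U$ into their span and has no pole in $U$. This completes the proof.\footnote{One could also allow a conformal map to agree with different M\"obius maps on different components of $U$. Then apply Step 3 to each component that meets $\SK$. Each resulting map has bounded image, being the identity or a pointwise limit of the maps $\alpha_n^{-1}O_n^{-1}h_n$. Composing with similarities makes the images disjoint and the planes equal.}\qed

\section{Proof of Proposition \ref{prop:piece} (Finding a rectifiable piece)}
\label{sec:piece}

Let $\SK$ be as in Proposition \ref{prop:piece}. We use Eilenberg's coarea inequality \cite[2.10.25]{Federer}: if $A\subset\SK$, $0\leq m\leq k$, and $g$ is a Lipschitz map from $A$ to $\R^m$ or to the unit sphere $S^m$, then
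\begin{equation}
\label{eq:coarea}
\int^*\scrH^{k-m}\big(g^{-1}(y)\big)\,d\scrH^m(y)\leq C_k\Lip(g)^m\,\scrH^k(A).
\end{equation}
Here $\int^*$ is the upper integral. The case $m=k$ shows that almost every fiber of a Lipschitz map $\SK\to\R^k$ is finite.

\begin{definition}
\label{def:anchored}
Let $f:\SK\to\R^k$ be $1$-Lipschitz, let $x\in\SK$, and put $y=f(x)$. For $r>0$ and $z\in\R^k$, let $\cp(x,r,z)$ be the union of the \emph{wall} and the \emph{lid}, which are respectively
\[
\{w\in\SK:\dist(w,x)=r,\ f(w)\in[y,z]\},\qquad\{w\in\SK:\dist(w,x)\leq r,\ f(w)=z\}.
\]
The point $x$ is \emph{$\rho$-anchored} if $\cp(x,r,z)\neq\emptyset$ whenever $0<r<\rho$ and $z\in B(y,\rho)$. It is \emph{anchored} if it is $\rho$-anchored for some $\rho>0$. We write $Y_f$ for the set of $y\in\R^k$ such that $f^{-1}(y)$ is finite and contains an anchored point.
\end{definition}

If $x$ is $\rho$-anchored and $y=f(x)$, then
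\begin{equation}
\label{eq:key}
\min\big(\rho,\dist(x,f^{-1}(z))\big)\leq\scrH^1\big(f^{-1}([y,z])\big)\quad\text{for all }z\in B(y,\rho),
\end{equation}
where $\dist(x,\emptyset)=\infty$. Indeed, for each $r>0$ smaller than the left-hand side the lid is empty, so the wall is not. The $1$-Lipschitz function $\dist(\cdot,x)$ therefore takes every such value $r$ on $f^{-1}([y,z])$.

\subsection{Existence of anchored points}

\begin{lemma}
\label{lem:anchored}
There is a $1$-Lipschitz map $f:\SK\to\R^k$ with $\lambda(Y_f)>0$. In the case of demension, $f$ can be taken to be an orthogonal projection.
\end{lemma}

In both cases, an empty cap lets us remove a point from its fiber by a local perturbation.

\begin{proof}[Proof when $\TD(\SK)=k$]
By \cite[Theorem VI.2]{HW}, some continuous map $f_0:\SK\to[0,1]^k$ has a \emph{stable value} $y_0$, that is, a value attained by all continuous maps $\SK\to[0,1]^k$ uniformly close to $f_0$. Such a value is interior to the cube. By retracting $\R^k$ onto the cube, we see that it is stable among maps into $\R^k$ as well. Approximate $f_0$ by a Lipschitz map and rescale the target. Since translations are among the allowed perturbations, we obtain a $1$-Lipschitz map $f$, a ball $B\subset\R^k$, and $\epsilon>0$ such that
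\begin{equation}
\label{eq:stable}
g(\SK)\supset B\quad\text{for every continuous $g:\SK\to\R^k$ with }\sup\|g-f\|\leq\epsilon.
\end{equation}

It suffices to show that every $y\in B$ with a finite fiber $\{x_1,\ldots,x_m\}$ belongs to $Y_f$. Suppose that no $x_j$ is anchored. Then there are empty caps $\cp(x_j,r_j,z_j)$ such that $\|z_j-y\|<\epsilon$ and the balls $B_j=B(x_j,r_j)$ are disjoint. Because the wall is empty, the compact set
\[
A_j=\overline B(x_j,r_j)\cap f^{-1}([y,z_j])
\]
lies in $B_j$. Choose continuous functions $\psi_j:\SK\to[0,1]$ equal to $1$ on $A_j$ and to $0$ outside $B_j$, and put
\[
g(w)=f(w)-\sum_j\psi_j(w)(z_j-y).
\]
By \eqref{eq:stable}, $g(w)=y$ for some $w$. Outside the balls $B_j$ we have $g=f\neq y$, so $w\in B_j$ for some $j$, and $f(w)=y+\psi_j(w)(z_j-y)$. Hence $w\in A_j$, which gives $\psi_j(w)=1$ and $f(w)=z_j$. So $w$ lies in the lid of an empty cap, a contradiction.
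\end{proof}

\begin{proof}[Proof when $\dem(\SK)=k$]
Let $P$ be a trapped polyhedron of codimension $k$, with $\epsilon$ as in Definition \ref{def:dem}. Put $N=\NN(P\cap\SK,\epsilon)$ and $P'=P\cap\NN(P\cap\SK,\epsilon/2)$. Fix $0<\eta<\epsilon/2$ with $\dist(P\setminus P',\SK)>2\eta$. Cover $P'$ by finitely many distinct affine $(d-k)$-planes $P_i$, and let $f_i:\R^d\to\R^k$ be an orthogonal projection having $P_i$ as a fiber. Suppose that every $Y_{f_i}$ is null. We will push $P$ off $\SK$.

For almost every $v\in\R^d$, each set $\SK\cap(P_i+v)$ is finite and contains no point anchored for $f_i$. Also, for almost every $v$ no point of $\SK$ lies on two of the planes $P_i+v$. This is because a nonempty intersection $P_i\cap P_j$ has codimension greater than $k$, so the projection of $\SK$ along it is null. Let $\chi:\R^d\to[0,1]$ be a Lipschitz function equal to $1$ on $P'$ and to $0$ outside $N$. Choose $v$ as above with $\|v\|<\min(\eta,1/\Lip(\chi))$. Then $\Phi_t(x)=x+t\chi(x)v$ is an isotopy, and $\Phi_1(P')=P'+v\subset N$.

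The set $Z=\SK\cap(P'+v)$ is finite. Choose $0<\rho<\eta$ so that the balls $B(x,3\rho)$, $x\in Z$, are disjoint, lie in $N$, and each meet only one plane $P_i+v$. Fix $x\in Z$ and the corresponding $i$. There is an empty cap $\cp(x,r,f_i(x)+se)$ for $f_i$, with $r<\rho$, $s>0$, and $\|e\|=1$. Use orthonormal coordinates $(u,w)\in\R^{d-k}\times\R^k$ centered at $x$ in which $f_i(u,w)=f_i(x)+w$, and put
\[
\psi(u)=\min\Big(s,\sqrt{(r^2-\|u\|^2)_+}\Big),\qquad
\Psi_t(u,w)=\Big(u,\ w+t\big(\psi(u)-\tfrac12\|w\|\big)_+\,e\Big).
\]
For fixed $u$, the map $\Psi_t$ is a $\frac12$-Lipschitz perturbation of the identity in $w$. So $(\Psi_t)$ is an isotopy. It is supported in $B(x,3\rho)$ and moves points by less than $\eta$. If $\|u\|\leq r$, then the point $\Psi_1(u,0)=(u,\psi(u)e)$ is not in $\SK$, since otherwise it would lie in the lid or the wall of the empty cap. All other points of $P'+v$ are fixed.

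Perform these isotopies simultaneously for all $x\in Z$, and call the result $(\Psi_t)$ again. Then $\Psi_1(P'+v)$ misses $\SK$. The composition $F_t=\Psi_t\circ\Phi_t$ is an $\epsilon$-push that moves points by less than $2\eta$, so $F_1(P\setminus P')$ misses $\SK$ too. Thus $F_1(P)\cap\SK=\emptyset$, a contradiction.
\end{proof}

\subsection{A Lipschitz right inverse}
Fix $f$ as in Lemma \ref{lem:anchored}. We first average the right-hand side of \eqref{eq:key}.

\begin{lemma}
\label{lem:average}
For almost every $y\in\R^k$ there is $R<\infty$ such that
\begin{equation}
\label{eq:average}
\int^*_{B(y,t)}\scrH^1\big(f^{-1}([y,z])\big)\,dz\leq Rt^{k+1}\quad\text{for all }t>0.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lebesgue's differentiation theorem to the finite measure $A\mapsto\scrH^k(f^{-1}(A))$ on $\R^k$. For almost every $y$, we get a constant $c$ with $\scrH^k(f^{-1}(B(y,t)))\leq ct^k$ for all $t>0$. We may also assume that $f^{-1}(y)$ is finite, so that it has zero length.

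Fix $t$, and for $j\geq0$ let $A_j=\{w\in\SK:2^{-j-1}t\leq\|f(w)-y\|<2^{-j}t\}$. The map $w\mapsto(f(w)-y)/\|f(w)-y\|$ is $(2^{j+1}/t)$-Lipschitz on $A_j$, and $\scrH^k(A_j)\leq c(2^{-j}t)^k$. Applying \eqref{eq:coarea} with $m=k-1$ and summing over $j$ gives
\[
\int^*_{S^{k-1}}\scrH^1\big(f^{-1}([y,y+te))\big)\,d\scrH^{k-1}(e)
\leq C_k\sum_{j\geq0}\Big(\frac{2^{j+1}}t\Big)^{k-1}c\,(2^{-j}t)^k=2^kC_k\,ct.
\]
Now integrate in polar coordinates about $y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:piece}\textup{(i)}]
For each $y\in Y_f$, choose an anchored point $\phi(y)\in f^{-1}(y)$. The choice need not be measurable, since $\lambda$ is an outer measure. By countable subadditivity, there are $\rho,R>0$ and a set $Y\subset Y_f$ with $\lambda(Y)>0$ such that
\begin{itemize}
\item[(a)] for $y\in Y$, the point $\phi(y)$ is $\rho$-anchored and \eqref{eq:average} holds;
\item[(b)] for $y\in Y$, distinct points of $f^{-1}(y)$ are at least $2\rho$ apart;
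\item[(c)] $\diam\phi(Y)\leq\rho$.
\end{itemize}
Put $\Lambda=3\cdot2^{k+2}R/\lambda(B(0,1))$. Apply Lebesgue's density theorem to a measurable hull of $Y$. It yields $0<t_0\leq\min(\rho/2,\rho/\Lambda)$ and a set $Y'\subset Y$, with $\lambda(Y')>0$ and $\diam Y'\leq t_0$, such that
\begin{equation}
\label{eq:half}
\lambda\big(Y\cap B(y,t)\big)\geq\tfrac12\lambda\big(B(y,t)\big)\quad\text{for all $y\in Y'$ and }0<t\leq t_0.
\end{equation}

We claim that $\phi$ is $\Lambda$-Lipschitz on $Y'$. Let $y_1,y_2\in Y'$ be distinct, and put $t=\|y_1-y_2\|$ and $B=B(y_1,t)$. The functions
\[
D_i(z)=\min\big(\rho,\dist(\phi(y_i),f^{-1}(z))\big)\qquad(i=1,2)
\]
are lower semicontinuous, because $\SK$ is compact. Since $B\subset B(y_i,2t)\subset B(y_i,\rho)$, the estimates \eqref{eq:key} and \eqref{eq:average} give
\[
\int_B(D_1+D_2)\,dz\leq2R(2t)^{k+1}=\tfrac13\Lambda t\,\lambda(B).
\]
So $D_1+D_2\geq\Lambda t$ on at most a third of $B$. By \eqref{eq:half}, some $z\in Y\cap B$ satisfies $D_1(z)+D_2(z)<\Lambda t\leq\rho$. Choose $w_i\in f^{-1}(z)$ with $\dist(\phi(y_i),w_i)=D_i(z)$. Then $\dist(w_1,w_2)<2\rho$ by (c), so $w_1=w_2$ by (b). Hence
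\[
\dist(\phi(y_1),\phi(y_2))\leq D_1(z)+D_2(z)<\Lambda\|y_1-y_2\|,
\]
as claimed. The restriction of $\phi$ to $Y'$ extends to a Lipschitz map from $E=\overline{Y'}$ to $\SK$, and by continuity the extension is a right inverse of $f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:piece}\textup{(ii)}]
For topological dimension this is the classical fact that a $k$-dimensional subset of a $k$-manifold has an interior point \cite[Theorem 1.8.10]{Engelking}. For demension, $f$ is an orthogonal projection, so by Sard's theorem some $y\in Y_f$ is a regular value of $f|_M$. Let $x\in\SK$ be a $\rho$-anchored point over $y$, and choose $0<r<\rho$ so that $f$ is injective on $M\cap\overline B(x,r)$. The compact set $f(\SK\cap\partial B(x,r))$ omits $y$. So for every $w\in M$ close enough to $x$, the wall of $\cp(x,r,f(w))$ is empty. The lid is then nonempty, and by injectivity it equals $\{w\}$. Thus $w\in\SK$.
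\end{proof}

\end{document}
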